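\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sn}{\mathbb S^n}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\begin{document}
\title{A Short Proof of the Rigidity of Asymptotically Hyperbolic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Shi--Tian rigidity theorem for asymptotically
hyperbolic manifolds. The Jacobi equation produces a continuous connection on
the sphere at infinity. This connection is flat, and its parallel sections give
an explicit conformal map to the round sphere, so no regularity theory for the
limit metric is needed.
\end{abstract}

\section{Introduction}

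This paper concerns the characterization of hyperbolic space by a lower
curvature bound and its behavior at infinity. For spin manifolds, such results
go back to Min-Oo \cite{M} and to Andersson and Dahl \cite{AD}. Qing \cite{Q}
treated conformally compact Einstein manifolds of low dimension without the spin
condition, and Dutta and Javaheri \cite{DJ} and Li, Qing and Shi \cite{LQS}
removed the restriction on the dimension. Short proofs in the Einstein case were
found by Chen, Lai and Wang \cite{CLW} and by Raulot \cite{R}. In these rigidity
theorems the structure at infinity is part of the hypothesis. Shi and Tian
\cite{ST} assume instead that the curvature tends to $-1$ fast enough, and the
main difficulty is then to construct that structure. Their theorem was extended
by Dutta \cite{D}, who relaxed the decay condition, and by Hu, Qing and Shi
\cite{HQS}, who dispensed with the pole. Both extensions rely on \cite{ST} for
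the conformal flatness of infinity. Our aim is a simpler proof of the theorem of
Shi and Tian, including this step.

Let $(X^{n+1},g)$ be a complete noncompact Riemannian manifold with sectional
curvature $K$. Write $\rho$ for the distance from a point $o$, and $\Sigma_\rho$
for the geodesic spheres about $o$. The manifold is \emph{asymptotically locally
hyperbolic (ALH) of order $\alpha$} if $|K+1|=O(e^{-\alpha\rho})$. The point $o$
is a \emph{pole} if $\exp_o$ is a diffeomorphism. Shi and Tian work under the
standing convention that $K<0$ outside the unit ball, and they require a convex
sphere $\Sigma_{\rho_0}$ with $\rho_0>1$. We use only the following consequence
of these two conditions:
\begin{equation}\label{convex}
\text{for some $\rho_0>0$, $\Sigma_{\rho_0}$ is convex and $K\le0$ on
$\{\rho\ge\rho_0\}$.}
\end{equation}
Here convex means that the second fundamental form is nonnegative.

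\begin{theo}[Shi--Tian]\label{main}
Let $n\ge2$, $n\ne3$, and let $(X^{n+1},g)$ be ALH of order $\alpha>2$, with a
pole satisfying \eqref{convex}. If $Ric(g)\ge-ng$, then $(X,g)$ is isometric to
$\HH^{n+1}$.
\end{theo}

On a Cartan--Hadamard manifold every point is a pole satisfying \eqref{convex}.
Hence:

\begin{coro}
For $n\ge2$, $n\ne3$, the only simply connected ALH manifold $(X^{n+1},g)$ of
order $\alpha>2$ with $K\le0$ and $Ric(g)\ge-ng$ is $\HH^{n+1}$.
\end{coro}

The same proof gives the four-dimensional theorem of \cite{ST}. Let $Rm^0$ be
the curvature tensor with its scalar curvature part removed.

\begin{theo}[Shi--Tian]\label{four}
Let $(X^4,g)$ be ALH of order $\alpha>2$, with a pole satisfying \eqref{convex}.
If $|Rm^0|\in L^1(X)$ and $Ric(g)\ge-3g$, then $(X,g)$ is isometric to $\HH^4$.
\end{theo}

We keep the plan of \cite{ST}: show that infinity is conformally round, bound
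its volume by the sharp Sobolev inequality, and apply volume comparison. The
simplification is in the first step. In \cite{ST}, an iterated Riccati estimate
and Cheeger--Gromov compactness give a $W^{2,p}$ limit of the rescaled spheres.
The Weyl--Schouten theorem is then proved for such metrics, by a local conformal
change, harmonic coordinates and an elliptic bootstrap for the Ricci tensor.
(The later low regularity version in \cite{JLS} uses $n$-harmonic coordinates
and regularity for overdetermined elliptic systems.)

Here we stay in polar coordinates and never improve the regularity of the limit
metric, which is only known to be continuous. First, in a radially parallel
frame, linear ordinary differential equations show that the rescaled coframe,
the renormalized second fundamental form and the connection form of
$\Sigma_\rho$ all converge uniformly. Next, we check that the limits are the
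entries of a flat connection. Finally, we read off from its parallel sections
both the conformal map and the integral identity that the Sobolev inequality
requires. Obata's theorem, which \cite{ST} uses at the end, is not needed either.
The only elliptic equation we solve is $(1+\Delta)\psi=\phi$, for a smooth
metric on a closed manifold, and all estimates for it come from integration by
parts. Even this can be omitted if $n\le3$ or $\alpha>3$.

Several ingredients come from elsewhere. The connection is Cartan's conformal
connection in its tractor form \cite{BEG}, and the conformal map is Kuiper's
developing map \cite{K}. For smooth data, its flatness is expressed by the
Gauss--Codazzi equations at infinity of Krasnov and Schlenker \cite{KS} and Quinn
\cite{Qu}; Quinn derives the smooth Weyl--Schouten theorem from them. Jacobi
fields in radially parallel frames were used by Pinoy \cite{P} to build the
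structure at infinity in the complex hyperbolic setting. The integration of
Pfaff systems with continuous coefficients goes back to Hartman and Wintner
\cite{HW}; we include a proof of the case we need.

Section 2 constructs the conformal map, and Section 3 deduces Theorems
\ref{main} and \ref{four}.

\section{Flat connection and conformal structure at infinity}

Throughout this section $(X,g)$ is as in Theorem \ref{main} or \ref{four},
although the Ricci bound is not used. Let $(\Sn,g_0)$ be the unit sphere of
$T_oX$, identified with $\Sigma_\rho$ by $\theta\mapsto\exp_o(\rho\theta)$. Let
$\nu=\partial_\rho$, let $S=\nabla\nu$ be the shape operator of $\Sigma_\rho$,
and let $H=\tr S$. On $\Sn$ define
\[
\bar g_\rho=4e^{-2\rho}g|_{\Sigma_\rho},\qquad
\tau_\rho=\tfrac12e^{2\rho}(H-n).
\]

\begin{theo}\label{infinity}
As $\rho\to\infty$, $\bar g_\rho$ and $\tau_\rho$ converge uniformly to a
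continuous Riemannian metric $\bar g$ and a continuous function $\tau$. If
$n=2$, then $\int\tau\,dV_{\bar g}=8\pi$. If $n\ge3$, there are a $C^1$
diffeomorphism $\Phi$ of $\Sn$ and a positive $C^1$ function $f$ such that
\begin{equation}\label{identity}
\bar g=f^2\Phi^*g_0,\qquad
\int_{\Sn}\tau\,dV_{\bar g}
=\int_{\Sn}\frac{n+(n-2)|df|_{\bar g}^2}{f^2}\,dV_{\bar g}.
\end{equation}
\end{theo}

We begin with the structure equations in polar coordinates. With
$R(a,b)=[\nabla_a,\nabla_b]-\nabla_{[a,b]}$, write
\[
R(a,b)c=-\langle b,c\rangle a+\langle a,c\rangle b+E(a,b)c .
\]
By polarization, the ALH condition gives $|E|=O(e^{-\alpha\rho})$.

Let $V\to\Sn$ be the Euclidean vector bundle with fibers
$V_\theta=\theta^\perp\subset T_oX$. Parallel transport along rays identifies
$V$ isometrically with $T\Sigma_\rho$ for every $\rho$. The differential of
$\theta\mapsto\exp_o(\rho\theta)$ becomes a $V$-valued 1-form $Y=Y_\rho$ on
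$\Sn$, invertible because $o$ is a pole. The Levi-Civita connection of
$\Sigma_\rho$ becomes a metric connection $D_\rho$ on $V$, which we extend to
$V$-valued forms as the exterior covariant derivative.

We compute in smooth local orthonormal frames of $V$ that do not depend on
$\rho$. Thus $Y$ is a column of 1-forms with transpose $Y^t$, and
$D_\rho=d+\gamma_\rho$ with $\gamma_\rho$ skew-symmetric. The curvature of
$D_\rho$ is $\Omega_\rho=d\gamma_\rho+\gamma_\rho\wedge\gamma_\rho$. A prime
denotes $\partial_\rho$, and $\top$ denotes the part tangent to $\Sigma_\rho$.
For $v\in T\Sn$, the field $Yv$ is a Jacobi field, and
\begin{equation}\label{radial}
Y'=SY,\qquad Y''v=Yv-E(Yv,\nu)\nu,\qquad \gamma_\rho'(v)=E(\nu,Yv)^\top .
\end{equation}
The last equation is the tangential part of
$\nabla_\nu\nabla_{Yv}\xi=R(\nu,Yv)\xi$, for radially parallel $\xi\perp\nu$.
The absence of torsion and the equations of Gauss and Codazzi read
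\begin{equation}\label{GC}
D_\rho Y=0,\qquad
\Omega_\rho=Y'\wedge (Y')^t-Y\wedge Y^t+E(Y\cdot,Y\cdot)^\top,\qquad
D_\rho Y'=R(Y\cdot,Y\cdot)\nu .
\end{equation}
Now set
\[
\sigma_\rho=2e^{-\rho}Y,\qquad \beta_\rho=e^\rho(Y'-Y).
\]
Then $\sigma_\rho:(T\Sn,\bar g_\rho)\to V$ is an isometry that takes the
Levi-Civita connection to $D_\rho$. Moreover
$\beta_\rho\sigma_\rho^{-1}=\frac12e^{2\rho}(S-I)$ is symmetric, with trace
$\tau_\rho$.

\begin{lemm}\label{limit}
The forms $\sigma_\rho,\beta_\rho,\gamma_\rho$ converge uniformly to continuous
forms $\sigma,\beta,\gamma$, and $\sigma$ is everywhere invertible. With
$D=d+\gamma$, we have in the sense of distributions
\begin{equation}\label{structure}
D\sigma=0,\qquad \sigma^t\wedge\beta=0,\qquad
d\gamma+\gamma\wedge\gamma=\tfrac12(\sigma\wedge\beta^t+\beta\wedge\sigma^t).
\end{equation}
\end{lemm}

\begin{proof}
By \eqref{radial},
\[
\sigma_\rho'=2e^{-2\rho}\beta_\rho,\qquad
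\beta_\rho'=-\tfrac12e^{2\rho}E(\sigma_\rho\,\cdot\,,\nu)\nu .
\]
The coefficients of this linear system are
$O(e^{-2\rho}+e^{(2-\alpha)\rho})$, which is integrable since $\alpha>2$. By
Gronwall's inequality $\sigma_\rho$ and $\beta_\rho$ are uniformly bounded.
Hence they converge uniformly, and $\sigma_\rho=\sigma+O(e^{-2\rho})$. Also
$\gamma_\rho'=O(e^{(1-\alpha)\rho})$, so $\gamma_\rho$ converges uniformly.

Suppose that $\sigma v=0$ with $v\ne0$. Then $y=|Yv|^2=O(e^{-2\rho})$. On the
other hand $y(\rho_0)>0$, and \eqref{convex} gives
$y'(\rho_0)=2\langle SYv,Yv\rangle\ge0$ and
\[
y''=2|Y'v|^2-2\langle R(Yv,\nu)\nu,Yv\rangle\ge0\qquad(\rho\ge\rho_0).
\]
This contradiction shows that $\sigma$ is invertible.

The first two equations of \eqref{structure} hold for every $\rho$. Substituting
$Y'=Y+e^{-\rho}\beta_\rho$ in the Gauss equation gives
\begin{equation}\label{gauss}
\Omega_\rho=\tfrac12(\sigma_\rho\wedge\beta_\rho^t+\beta_\rho\wedge\sigma_\rho^t)
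+O(e^{-2\rho}+e^{(2-\alpha)\rho}).
\end{equation}
All three equations pass to the limit, because the products converge uniformly
and $d$ is continuous on distributions.
\end{proof}

The Codazzi equation takes more care, since \eqref{GC} only gives
$D_\rho\beta_\rho=O(e^{(3-\alpha)\rho})$.

\begin{lemm}\label{codazzi}
If $n\ge3$, then $D\beta=0$ in the sense of distributions.
\end{lemm}

\begin{proof}
The metrics $\bar g_\rho$, $\rho\ge\rho_0$, are uniformly equivalent to $g_0$,
and $\gamma_\rho\to\gamma$ uniformly. So it suffices to find smooth $V$-valued
1-forms $b_\rho$ with
\begin{equation}\label{approx}
b_\rho\to\beta\quad\text{and}\quad D_\rho b_\rho\to0\qquad\text{in }L^1(\Sn)
\end{equation}
along some sequence $\rho\to\infty$. Below, $C$ denotes constants independent
of $\rho$.

\smallskip\noindent{\bf Case $n=3$.}
We choose the radii as in \cite{ST}. The scalar curvature part of $R$ does not
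contribute to $R(Y\cdot,Y\cdot)\nu$, so \eqref{GC} gives
$|D_\rho\beta_\rho|\le Ce^{3\rho}|Rm^0|_g$. Since $dV_g$ is comparable to
$e^{3\rho}d\rho\,dV_{g_0}$,
\[
\int_{\rho_0}^\infty\|D_\rho\beta_\rho\|_{L^1}\,d\rho
\le C\int_X|Rm^0|_g\,dV_g<\infty .
\]
Thus $b_\rho=\beta_\rho$ satisfies \eqref{approx} along a sequence.

\smallskip\noindent{\bf Case $n\ge4$.}
We work on the smooth manifold $(\Sn,\bar g_\rho)$ and identify its tangent
bundle with $V$ by $\sigma_\rho$. The covariant derivative $\nabla$, the $L^2$
product $(\cdot,\cdot)$, its norm $\|\cdot\|$ and the adjoint $D_\rho^*$ all
refer to this metric. Let $W_\rho$ be its Weyl tensor, and let $A_\rho$ be twice
its Schouten tensor, viewed as a $V$-valued 1-form, so that
\[
\Omega_\rho=W_\rho+\tfrac12(\sigma_\rho\wedge A_\rho^t+A_\rho\wedge\sigma_\rho^t).
\]
This decomposition of a curvature tensor is unique and linear. Hence
\eqref{gauss} shows that $W_\rho\to0$ and $A_\rho\to\beta$ uniformly. It also
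shows that the curvature of $\bar g_\rho$ is uniformly bounded.

The operator $1+D_\rho D_\rho^*+D_\rho^*D_\rho$ is elliptic, self-adjoint and
positive, so there is a smooth $V$-valued 2-form $\psi=\psi_\rho$ with
\begin{equation}\label{hodge}
\psi+D_\rho D_\rho^*\psi+D_\rho^*D_\rho\psi=D_\rho A_\rho .
\end{equation}
Put $N^2=\|\psi\|^2+\|D_\rho^*\psi\|^2+\|D_\rho\psi\|^2$. By the Weitzenb\"ock
formula, $D_\rho D_\rho^*+D_\rho^*D_\rho-\nabla^*\nabla$ has order zero and is
linear in the curvature. Therefore $\|\nabla\psi\|\le CN$. The contracted second
Bianchi identity, in an orthonormal frame and with the subscript $\rho$ omitted,
is
\[
(n-3)(\nabla_iA_{jk}-\nabla_jA_{ik})=2\sum_l\nabla_lW_{ijkl},
\qquad W_{ijkl}=\langle W(e_i,e_j)e_k,e_l\rangle .
\]
Thus $D_\rho A_\rho$ is a constant multiple of the divergence of $W_\rho$.
Pairing \eqref{hodge} with $\psi$ and integrating by parts, we get
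\[
N^2=(D_\rho A_\rho,\psi)\le C\|W_\rho\|\,\|\nabla\psi\|\le C\|W_\rho\|\,N .
\]
Hence $N\to0$.

Let $b_\rho=A_\rho-D_\rho^*\psi$. Then $b_\rho\to\beta$ in $L^2$, and
$D_\rho b_\rho=\psi+D_\rho^*D_\rho\psi$ by \eqref{hodge}. Since
$D_\rho D_\rho b_\rho=\Omega_\rho\wedge b_\rho$ is bounded in $L^2$,
\[
\|D_\rho b_\rho\|^2=(D_\rho b_\rho,\psi)+(\Omega_\rho\wedge b_\rho,D_\rho\psi)
\le N\|D_\rho b_\rho\|+CN .
\]
So $D_\rho b_\rho\to0$ in $L^2$, which proves \eqref{approx}.
\end{proof}

To integrate these equations we use the following classical fact (cf.\
\cite{HW}).

\begin{lemm}\label{frame}
Suppose that a connection on a smooth vector bundle over a simply connected
manifold has continuous local connection matrices $\Gamma$, with
$d\Gamma+\Gamma\wedge\Gamma=0$ in the sense of distributions. Then the bundle
has a global parallel frame of class $C^1$.
\end{lemm}

\begin{proof}
Work on a small closed coordinate ball centered at $0$, and let the subscript
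$\epsilon$ on $\Gamma$ and $\Gamma\wedge\Gamma$ denote mollification. Then
$\Gamma_\epsilon\to\Gamma$ uniformly, and the curvature of $\Gamma_\epsilon$,
\[
F_\epsilon=\Gamma_\epsilon\wedge\Gamma_\epsilon-(\Gamma\wedge\Gamma)_\epsilon,
\]
tends to $0$ uniformly. Let $U_\epsilon(x)$ be parallel transport for
$\Gamma_\epsilon$ along the segment from $0$ to $x$. By continuous dependence
for linear ordinary differential equations, $U_\epsilon$ and $U_\epsilon^{-1}$
converge uniformly, say to $U$ and $U^{-1}$. In the frame $U_\epsilon$ the
connection matrix is
$B_\epsilon=U_\epsilon^{-1}(dU_\epsilon+\Gamma_\epsilon U_\epsilon)$. It vanishes
on the radial vector field, so Cartan's formula for the Lie derivative along
that field gives
\[
B_\epsilon|_x(v)=\int_0^1(U_\epsilon^{-1}F_\epsilon U_\epsilon)|_{tx}(tx,v)\,dt .
\]
Thus $B_\epsilon\to0$ and $dU_\epsilon\to-\Gamma U$ uniformly, so $U$ is a $C^1$
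parallel frame on the ball. Two such frames differ by a locally constant matrix.
By simple connectivity, a local parallel frame therefore continues to a global
one.
\end{proof}

\noindent{\bf Proof of Theorem \ref{infinity}.}
Lemma \ref{limit} gives the convergence, with $\bar g(v,v)=|\sigma v|^2$ and
$\tau=\tr(\beta\sigma^{-1})$. If $n=2$, then by \eqref{gauss} the Gauss curvature
of $\bar g_\rho$ tends uniformly to $\tau/2$, and the Gauss--Bonnet formula
gives $\int\tau\,dV_{\bar g}=8\pi$.

Let $n\ge3$. On $\RR\oplus V\oplus\RR$ consider the continuous connection with
matrix
\[
\Gamma=\begin{pmatrix}
0&-\sigma^t&0\\ \frac12\beta&\gamma&-\frac12\sigma\\ 0&\beta^t&0
\end{pmatrix}.
\]
Up to constant factors and transposition, the entries of
$d\Gamma+\Gamma\wedge\Gamma$ are
\[
0,\qquad D\sigma,\qquad D\beta,\qquad \sigma^t\wedge\beta,\qquad
d\gamma+\gamma\wedge\gamma-\tfrac12(\sigma\wedge\beta^t+\beta\wedge\sigma^t).
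\]
They vanish by Lemmas \ref{limit} and \ref{codazzi}, so Lemma \ref{frame} gives
a global parallel frame. A section $s=(f,\xi,k)$ is parallel when
\begin{equation}\label{parallel}
df=\langle\xi,\sigma\rangle,\qquad D\xi=\tfrac12(k\sigma-f\beta),\qquad
dk=-\langle\xi,\beta\rangle .
\end{equation}
These equations imply that the Lorentzian quadratic form $Q(s,s)=|\xi|^2-fk$ is
constant on parallel sections. So we may choose a $Q$-orthonormal parallel frame
$s_a=(f_a,\xi_a,k_a)$, $0\le a\le n+1$, with $Q(s_0,s_0)=-1$. Write
$s_0=(f,\xi,k)$. Since $fk=1+|\xi|^2$, the function $f$ never vanishes, and we
may assume $f>0$.

The vectors $z=(0,0,-2)$ and $w=(0,\sigma v,0)$ satisfy $Q(z,s_a)=f_a$ and
$Q(w,s_a)=df_a(v)$. Expanding $Q(z,z)=0$ and $Q(w,w)=\bar g(v,v)$ in the frame
$s_a$, we find
\[
\sum_{a=1}^{n+1}f_a^2=f^2,\qquad \bar g=\sum_{a=1}^{n+1}(df_a)^2-(df)^2 .
\]
Hence $\Phi=(f_1,\dots,f_{n+1})/f$ is a $C^1$ map into the unit sphere, and
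$\bar g=f^2\Phi^*g_0$. In particular $\Phi$ is a local diffeomorphism. As $\Sn$
is compact and simply connected, $\Phi$ is a diffeomorphism.

Finally, let $\eta=\xi/f$. The divergence theorem for the $C^1$ vector field
$\sigma_\rho^{-1}\eta$ gives
$\int\tr(\sigma_\rho^{-1}D_\rho\eta)\,dV_{\bar g_\rho}=0$. Letting
$\rho\to\infty$, we obtain $\int\tr(\sigma^{-1}D\eta)\,dV_{\bar g}=0$. By
\eqref{parallel} and $fk=1+|\xi|^2$,
\[
2\tr(\sigma^{-1}D\eta)=\frac{nk}{f}-\tau-\frac{2|\xi|^2}{f^2}
=\frac{n+(n-2)|\xi|^2}{f^2}-\tau .
\]
Since $|\xi|=|df|_{\bar g}$, this proves \eqref{identity}. \qed

\section{Proof of the rigidity theorems}

Let $\omega_n=\Vol(\Sn,g_0)$. Like \cite{ST}, we conclude with two classical
results. The first is Bishop's comparison theorem with its equality case (see
\cite[Chapter III]{C}). If $Ric(g)\ge-ng$ and $o$ is a pole, then
$H\le n\coth\rho$, and the function
\[
m(\rho)=(\sinh\rho)^{-n}\Vol(\Sigma_\rho,g)
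\]
is non-increasing with $m(0^+)=\omega_n$; it is constant only if $(X,g)$ is
isometric to $\HH^{n+1}$. The second is the sharp Sobolev inequality of Aubin
and Talenti, in its form on the sphere (see \cite[Section 3]{LP}). For $n\ge3$
and $u\in C^1(\Sn)$,
\begin{equation}\label{sobolev}
\int_{\Sn}\Big(nu^2+\frac4{n-2}|du|_{g_0}^2\Big)dV_{g_0}\ge
n\,\omega_n^{2/n}\Big(\int_{\Sn}|u|^{\frac{2n}{n-2}}\,dV_{g_0}\Big)^{\frac{n-2}n}.
\end{equation}

\begin{lemm}\label{volume}
Under the hypotheses of Theorem \ref{main} or \ref{four},
$\Vol(\Sn,\bar g)\ge\omega_n$.
\end{lemm}

\begin{proof}
From $H\le n\coth\rho$ we get $\tau_\rho\le n/(1-e^{-2\rho})$, so $\tau\le n$.
If $n=2$, Theorem \ref{infinity} now gives $2\Vol(\Sn,\bar g)\ge8\pi$, as
required.

If $n\ge3$, let $u=f^{(n-2)/2}\circ\Phi^{-1}$. Since $\Phi^*g_0=f^{-2}\bar g$,
the measures
\[
u^2\,dV_{g_0},\qquad \tfrac4{n-2}|du|_{g_0}^2\,dV_{g_0},\qquad
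u^{\frac{2n}{n-2}}\,dV_{g_0}
\]
pull back under $\Phi$ to $f^{-2}dV_{\bar g}$,
$(n-2)f^{-2}|df|_{\bar g}^2\,dV_{\bar g}$ and $dV_{\bar g}$ respectively.
Therefore \eqref{identity} and \eqref{sobolev} yield
\[
n\Vol(\Sn,\bar g)\ge\int_{\Sn}\tau\,dV_{\bar g}\ge
n\,\omega_n^{2/n}\Vol(\Sn,\bar g)^{\frac{n-2}n}.
\]
As the volume is positive, the lemma follows.
\end{proof}

\noindent{\bf Proof of Theorems \ref{main} and \ref{four}.}
Since $2e^{-\rho}\sinh\rho\to1$ and $\bar g_\rho\to\bar g$ uniformly, Lemma
\ref{volume} gives
\[
\lim_{\rho\to\infty}m(\rho)=\Vol(\Sn,\bar g)\ge\omega_n=m(0^+).
\]
The non-increasing function $m$ is therefore constant, and $(X,g)$ is isometric
to $\HH^{n+1}$. \qed

\begin{thebibliography}{99}

\bibitem{AD} L. Andersson and M. Dahl, Scalar curvature rigidity for
asymptotically locally hyperbolic manifolds, Ann. Global Anal. Geom. 16 (1998),
1--27.

\bibitem{BEG} T. N. Bailey, M. G. Eastwood and A. R. Gover, Thomas's structure
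bundle for conformal, projective and related structures, Rocky Mountain J. Math.
24 (1994), 1191--1217.

\bibitem{C} I. Chavel, \emph{Riemannian Geometry: A Modern Introduction}, 2nd
ed., Cambridge University Press, 2006.

\bibitem{CLW} X. Chen, M. Lai and F. Wang, Escobar--Yamabe compactifications for
Poincar\'e--Einstein manifolds and rigidity theorems, arXiv:1712.02540.

\bibitem{D} S. Dutta, Rigidity of conformally compact manifolds with the round
sphere as the conformal infinity, arXiv:0801.0829.

\bibitem{DJ} S. Dutta and M. Javaheri, Rigidity of conformally compact manifolds
with the round sphere as the conformal infinity, Adv. Math. 224 (2010),
525--538.

\bibitem{HW} P. Hartman and A. Wintner, On the fundamental equations of
differential geometry, Amer. J. Math. 72 (1950), 757--774.

\bibitem{HQS} X. Hu, J. Qing and Y. Shi, Regularity and rigidity of
asymptotically hyperbolic manifolds, arXiv:0910.2060.

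\bibitem{JLS} V. Julin, T. Liimatainen and M. Salo, $p$-harmonic coordinates for
H\"older metrics and applications, arXiv:1507.03874.

\bibitem{KS} K. Krasnov and J.-M. Schlenker, On the renormalized volume of
hyperbolic 3-manifolds, Comm. Math. Phys. 279 (2008), 637--668.

\bibitem{K} N. H. Kuiper, On conformally-flat spaces in the large, Ann. of Math.
50 (1949), 916--924.

\bibitem{LP} J. M. Lee and T. H. Parker, The Yamabe problem, Bull. Amer. Math.
Soc. 17 (1987), 37--91.

\bibitem{LQS} G. Li, J. Qing and Y. Shi, Gap phenomena and curvature estimates
for conformally compact Einstein manifolds, arXiv:1410.6402.

\bibitem{M} M. Min-Oo, Scalar curvature rigidity of asymptotically hyperbolic
spin manifolds, Math. Ann. 285 (1989), 527--539.

\bibitem{P} A. Pinoy, Asymptotic strictly pseudoconvex CR structure for
asymptotically locally complex hyperbolic manifolds, arXiv:2201.12132.

\bibitem{Q} J. Qing, On the rigidity for conformally compact Einstein manifolds,
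arXiv:math/0305084.

\bibitem{Qu} K. Quinn, Conformally flat structures via hyperbolic geometry,
arXiv:2309.13738.

\bibitem{R} S. Raulot, A remark on the rigidity of conformally compact
Poincar\'e--Einstein manifolds, arXiv:1803.03162.

\bibitem{ST} Y. Shi and G. Tian, Rigidity of asymptotically hyperbolic
manifolds, Comm. Math. Phys. 259 (2005), 545--559; arXiv:math/0402358.

\end{thebibliography}
\end{document}
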